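# The Minimum Bit Error Probability of Block Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bit error probability of a code with $k$ message bits lies between its block error probability and $1/k$ times that quantity. This paper determines where the optimum lies within this range. The results apply to discrete memoryless channels with positive transition probabilities whose optimal input distributions use every letter, which includes all positive binary-input channels of nonzero capacity. From just above the critical rate to just below capacity, the minimum bit and block error probabilities are shown to agree up to a constant factor. This persists for rates tending to capacity, until the backoff shrinks to $\sqrt{nV_{\min}\ln n}$ nats, where $n$ is the blocklength and $V_{\min}$ is the dispersion. Beyond that point the two criteria separate, and the bit error probability is found with its sharp constant. At capacity it is of order $(n\ln n)^{-1/2}$. The converse covers all encoders, decoders and bit labelings. Its proof applies a logarithmic Sobolev inequality to the equivocation, viewed as a function of the joint type.

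## I. Introduction

### A. Background

The minimum block error probability $P_{\rm e}$ of a discrete memoryless channel (DMC) is well understood above the critical rate. Its exponent is classical [1], [2]. For symmetric channels, its polynomial prefactor was found by Elias [3], Dobrushin [4], and Altuğ and Wagner [5]. Near capacity it is described by the normal approximation [6] and the moderate deviations theorem [7], [8].

Less is known about the minimum bit error probability $P_{\rm b}$, although this is the usual figure of merit in practice. The standard comparison is
$$P_{\rm e}/k\le P_{\rm b}\le P_{\rm e}. \tag{1}$$
It identifies the exponent but leaves a factor of order $n$ undetermined. The question is whether a good code can be labeled, in the manner of a Gray code, so that a decoding failure typically corrupts only a vanishing fraction of the bits. To our knowledge this has been open even for the binary symmetric channel (BSC).

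Arguments based on Fano's inequality or on list decoding, such as the joint source-channel converses of Kostina and Verdú [9], do not exclude this possibility. At a fixed rate, the dominant error events force only $O(1)$ nats of uncertainty, which could be confined to $O(1)$ bits. Kochman, Ordentlich and Polyanskiy [10] obtained a stronger converse for the BSC at rates above capacity, where $P_{\rm b}$ has a positive limit. The two criteria have also been compared for linear codes at high signal-to-noise ratio [11], and for Reed–Muller codes through their weight distribution [12].

### B. Main Contributions

First, we show that a code with small bit error probability $b$ can be converted into a code with *block* error probability $O(b)$. The cost is about $kh(b)$ nats, which is what lossy compression of the message would have saved.

Second, we deduce that the upper bound in (1) is tight up to a constant factor between the critical rate and capacity. We locate the backoff from capacity at which this stops being true, and we find the exact asymptotics of $P_{\rm b}$ on the other side.

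Several ingredients have precedents. Bounding changes of equivocation by symbol errors is the idea behind area theorems [13]. Posterior sampling is used to compare bit and block errors in [12]. Averaging over permutations is a standard device for the meta-converse [14]. Our last step rounds a fractional decoder in the sense of Matthews [15] by random coding, as Barman and Fawzi [16] did for the success probability. The main new ingredient is an energy bound on the equivocation that is linear in $b$ for every labeling.

### C. Paper Organization

Section II gives the definitions and the known results that we use. Section III states the results, Section IV proves them, and Section V lists what remains open. Two auxiliary lemmas appear in the appendices.

## II. Notation and Problem Setting

### A. Notation

Logarithms are natural, $h$ is the binary entropy function, $d_H$ is the Hamming distance, and $z^+=\max\{z,0\}$. The joint type of $(\mathbf x,\mathbf y)\in\mathcal X^n\times\mathcal Y^n$ is its table of counts $T$. We write $\bar T=T/n$, and $|T|$ is the number of pairs of sequences of type $T$. The type of a codeword is called its composition. Distances between distributions are taken in the maximum norm.

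### B. Discrete Memoryless Channels

Throughout, $W$ is a DMC with $|\mathcal X|\ge2$, capacity $C$, and $\omega:=\min_{x,y}W(y|x)>0$. For a joint distribution $J=P\times V$, let $I(J)$ be its mutual information and let $D(J)=D(V\|W|P)$. Both are continuous in $J$. Define
$$E_0(\rho,P)=\min_V\{D(P\times V)+\rho I(P\times V)\},\qquad E_0(\rho)=\max_PE_0(\rho,P),$$
$$E_{\rm sp}(P,R)=\min_{V:\,I(P\times V)\le R}D(P\times V)=\sup_{\rho\ge0}\{E_0(\rho,P)-\rho R\}.$$
Since $E_0$ is bounded, for $R>0$ the supremum is attained and is continuous in $(P,R)$. The sphere-packing and random coding exponents are
$$E_{\rm sp}(R)=\max_PE_{\rm sp}(P,R),\qquad E_{\rm r}(R)=\max_{0\le\rho\le1}\{E_0(\rho)-\rho R\}.$$

The critical rate $R_{\rm cr}$ is the infimum of the rates $R>0$ for which
$$\sup_{\rho\ge1}\{E_0(\rho)-\rho R\}<E_{\rm sp}(R). \tag{2}$$
This inequality persists as $R$ increases, so $E_{\rm r}(R)=E_{\rm sp}(R)$ for $R>R_{\rm cr}$. For a positive channel with $C>0$, one has $R_{\rm cr}\le E_0(1)<C$.

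### C. Irredundant DMCs

We call $W$ *irredundant* if every capacity-achieving input distribution has full support, and so does every maximizer of $E_0(\rho,\cdot)$ for $0<\rho<1$. Such a channel has distinct rows and $C>0$.

Every positive binary-input channel with distinct rows is irredundant, because a point mass makes both objectives zero. No symmetry is required.

### D. Bit and Block Error Probabilities

An $(n,k)$ code consists of an encoder $s\mapsto\mathbf x_s$ from $\{0,1\}^k$ to $\mathcal X^n$ and a decoder from $\mathcal Y^n$ to $\{0,1\}^k$. For a uniform message $S$ with estimate $\hat S$, its bit error probability is $\mathbb E\,d_H(S,\hat S)/k$. Let $P_{\rm b}(n,k)$ be the minimum over all codes. We write $K=k\ln2$ for the message length in nats.

Let $P_{\rm e}(n,M)$ be the minimum average block error probability with $M$ messages. It is nondecreasing in $M$. We use three known facts.

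1. *Fano's inequality* [1]. If the bit error probability is at most $b\le1/2$, then
$$K-nC\le H(S|Y^n)\le kh(b). \tag{3}$$

2. *The random coding bound* [1]:
$$P_{\rm e}(n,M)\le \exp\{-nE_{\rm r}(n^{-1}\ln M)\}. \tag{4}$$

3. *Moderate deviations* [7], [8]. Let $V_{\min}$ be the least variance of the information density over capacity-achieving inputs. It is positive for the channels considered here. If $\sqrt n\ll\Delta_n\ll n$, then
$$\ln P_{\rm e}(n,\lfloor e^{nC-\Delta_n}\rfloor)=-(1+o(1))\frac{\Delta_n^2}{2nV_{\min}}. \tag{5}$$

## III. Main Results

### A. Direct Result

Apart from (1), the only achievability result we need is the classical one of compressing the message before encoding it.

**Proposition 1 (Separation).** *Let $1\le j\le k/2$ be an integer and let $\ell=\lfloor\log_2(k/j)\rfloor$. Then*
$$P_{\rm b}(n,k)\le\frac{\lceil j/\ell\rceil}{k}+P_{\rm e}(n,2^{k-j}).$$

The proof is recalled in Section IV-A.

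### B. Converse Results

In the next three theorems, $W$ is positive and irredundant.

**Theorem 2 (From Bit Errors to Block Errors).** *Fix $\eta,\zeta\in(0,1)$ and $\Lambda\ge0$. There is a constant $A$ such that the following holds for all large $n$. Suppose that*
$$K\ge n(R_{\rm cr}+\eta)\qquad\text{and}\qquad P_{\rm b}(n,k)\le b\le n^{-\eta}.$$
*Then $P_{\rm e}(n,M)\le Ab$ for every $M$ satisfying*
$$\ln M\le K-(1+\zeta)^2kh(b)+\Lambda\sqrt{\frac n{\ln(1/b)}}. \tag{6}$$

The proof is in Section IV-C. When $b$ is small enough, the last term of (6) exceeds the loss $(1+\zeta)^2kh(b)$, and the conversion costs no rate. This gives the main result.

**Theorem 3 (Below Capacity).** *Fix $\eta>0$ and $L>0$. There is $c>0$ such that, for all large $n$,*
$$c\,P_{\rm e}(n,2^k)\le P_{\rm b}(n,k)\le P_{\rm e}(n,2^k)$$
*whenever $K\ge n(R_{\rm cr}+\eta)$ and $P_{\rm e}(n,2^k)\le Ln^{-1/2}(\ln n)^{-3/2}$. In particular, this holds uniformly for*
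$$n(R_{\rm cr}+\eta)\le K\le nC-(1+\eta)\sqrt{nV_{\min}\ln n}.$$

For example, let $W$ also be symmetric, fix $R\in(R_{\rm cr},C)$, and take $k=\lfloor nR/\ln2\rfloor$. The order of $P_{\rm e}(n,\lceil e^{nR}\rceil)$ is known [3]–[5]. Combining it with (1) and Theorem 2 gives
$$P_{\rm b}(n,k)=\Theta\!\left(n^{-(1+|E_{\rm sp}'(R)|)/2}\,e^{-nE_{\rm sp}(R)}\right).$$

The backoff $\sqrt{nV_{\min}\ln n}$ in Theorem 3 is sharp, as the next result shows.

**Theorem 4 (Near Capacity).** *If $K=nC+(a+o(1))\sqrt{nV_{\min}\ln n}$ for some $a>-1$, then*
$$P_{\rm b}(n,k)=(1+o(1))\,\frac{2(1+a)\ln2}{C}\sqrt{\frac{V_{\min}}{n\ln n}}.$$

In this range, (5) shows that $P_{\rm b}/P_{\rm e}$ tends to zero polynomially fast. Theorems 3 and 4 are derived in Section IV-B.

The proof of Theorem 2 rests on two lemmas about an arbitrary code with bit error probability at most $b\le1/2$. Let $\pi(s|\mathbf y)$ be the posterior distribution of the message, and put
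$$F(s,\mathbf y)=-\ln\pi(s|\mathbf y)=\ln\sum_{s'}\frac{W^n(\mathbf y|\mathbf x_{s'})}{W^n(\mathbf y|\mathbf x_s)}.$$
Draw $S'$ from $\pi(\cdot|Y^n)$, independently of $S$ given $Y^n$. With $T$ the joint type of $(\mathbf x_S,Y^n)$, define
$$f(T)=\mathbb E[F(S,Y^n)\mid T],\qquad u(T)=\tfrac1k\,\mathbb E[d_H(S,S')\mid T].$$
The pairs $(S,\hat S)$ and $(S',\hat S)$ have the same law. By (3) and the triangle inequality,
$$\mathbb Ef(T)\le kh(b),\qquad \mathbb Eu(T)\le2b. \tag{7}$$

Let $\mu(P)$ be the fraction of messages whose codeword has composition $P$. Let $\bar X^n$ be a uniformly chosen codeword with its coordinates permuted uniformly at random. If $T$ has marginal types $P$ and $Q$, with type classes $\mathcal T_P$ and $\mathcal T_Q$, put
$$\nu(T)=\mu(P)\frac{|T|}{|\mathcal T_P||\mathcal T_Q|}.$$
For every $\mathbf y\in\mathcal T_Q$, this is the probability that $(\bar X^n,\mathbf y)$ has type $T$.

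**Lemma 5 (Kraft Inequality).** *For every output type $Q$, the sum of $\nu(T)e^{-f(T)}$ over the types $T$ with output marginal $Q$ is at most $e^{-K}$.*

For $c>0$ and $\theta\in(0,1]$, call $J=P\times V$ *$(c,\theta)$-informative* if all its entries are at least $c$ and
$$\sum_yV(y|x)\left(\frac{W(y|x')}{W(y|x)}\right)^{\theta}\le e^{-c}\qquad\text{for all }x\ne x'. \tag{8}$$

**Lemma 6 (Smoothness of the Equivocation).** *Suppose that $\bar T$ is $(c,\theta)$-informative and that $T'$ arises from $T$ by changing one output letter. Then*
$$f(T)-f(T')\le\frac{4|\mathcal X|^2\ln(1/\omega)}{c^2}\cdot\frac kn\sqrt{u(T)}.$$

By (7), the squares of these increments are $O(b)$ on average. Thus $f$ can climb from its typical value to a much larger one only on an event of probability $O(b)$. Off this event, Lemma 5 lets $f$ serve as a decoding rule for a new random code. The lemmas are proved in Sections IV-D and IV-E.

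## IV. Proofs of the Main Results

### A. Proof of Proposition 1

Let $t=\lceil j/\ell\rceil\le j$. Since $t2^\ell\le k$, the message contains $t$ disjoint blocks of length $2^\ell-1$. Replace each block by the nearest word of the Hamming code of that length. This changes at most $t$ bits. The result is uniform on a set of size $2^{k-t\ell}\le2^{k-j}$, and we transmit it with an optimal block code. ∎

### B. Proofs of Theorems 3 and 4

For Theorem 3, let $b=P_{\rm b}(n,k)\le Ln^{-1/2}(\ln n)^{-3/2}$. By (3), $k=O(n)$. Therefore
$$kh(b)\sqrt{\frac{\ln(1/b)}n}=O\!\left(\sqrt n\,b\ln^{3/2}(1/b)\right)=O(1).$$
So $M=2^k$ satisfies (6) with $\zeta=1/2$ and a suitable constant $\Lambda$. Theorem 2, with $\eta$ reduced below $1/2$ if necessary, gives $P_{\rm e}(n,2^k)\le Ab$. The last assertion of Theorem 3 follows from (5) and monotonicity.

For Theorem 4, write $\Delta=\sqrt{nV_{\min}\ln n}$ and fix a small $\zeta>0$. Apply Proposition 1 with $j=\lceil(1+a+\zeta)\Delta/\ln2\rceil$. By (5), the block error term is $n^{-(1+\zeta)^2/2+o(1)}$, which is negligible. Since $\ell\sim\frac12\log_2n$,
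$$b:=P_{\rm b}(n,k)\le(1+o(1))\frac{2(1+a+\zeta)\Delta}{k\ln n}. \tag{9}$$

Conversely, let $\Delta'=nC-K+(1+\zeta)^2kh(b)$. Theorem 2 and (9) give $P_{\rm e}(n,\lfloor e^{nC-\Delta'}\rfloor)\le n^{-1/2}$ for large $n$. By (5) and monotonicity, $\Delta'\ge(1-o(1))\Delta$. Hence
$$h(b)\ge\frac{(1+a-o(1))\Delta}{(1+\zeta)^2k}.$$
The right side is $n^{-1/2+o(1)}$, and $h^{-1}(z)\sim z/\ln(1/z)$ as $z\to0$. As $\zeta\to0$, the resulting lower bound matches (9). Substituting $k\sim nC/\ln2$ completes the proof. ∎

### C. Proof of Theorem 2

Suppose that the theorem fails. Then along a sequence $n\to\infty$ there are codes and parameters satisfying its hypotheses with $P_{\rm e}(n,M)/b\to\infty$. We will construct codes of size $M$ with block error probability $O(b)$, which is a contradiction.

By (3), $k=O(n)$ and $kh(b)=o(n)$. Positivity of $W$ gives $b\ge\omega^n/2$. After passing to a subsequence, we may assume that
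$$K/n\to R\in(R_{\rm cr},C],\qquad n^{-1}\ln(1/b)\to E<\infty.$$
Put
$$g=\sqrt{n/\ln(1/b)},\qquad m=(1+\zeta)^2kh(b).$$
Then $g$ is bounded away from zero and $g^2\le n$. Also $\ln M\le nR+o(n)$. Since $b\le P_{\rm e}(n,M)$ for large $n$, the bound (4) yields
$$E\ge E_{\rm r}(R)=E_{\rm sp}(R). \tag{10}$$

*Step 1 (Good compositions).* Call a composition $P$ good if
$$\mu(P)\ge(n+1)^{-|\mathcal X|-1},\qquad \mathbb E[f\mid P]\le(1+\zeta)kh(b),\qquad \mathbb E[u\mid P]\le16b/\zeta.$$
By type counting, (7) and Markov's inequality, these conditions fail on sets of $\mu$-measure at most $1/(n+1)$, $1/(1+\zeta)$ and $\zeta/8$. So the good compositions have total measure at least $\zeta/4$ for large $n$.

If $T$ has a good input marginal $P$, the standard type estimates [2] give
$$\nu(T)=e^{-nI(\bar T)+O(\ln n)},\qquad \Pr(T\mid P)=e^{-nD(\bar T)+O(\ln n)}. \tag{11}$$
Keeping a single term in Lemma 5, we obtain
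$$f(T)\ge K-nI(\bar T)-O(\ln n). \tag{12}$$

Let $P$ be a subsequential limit of good compositions $P_n$. If $I(P\times W)<R$, then (12) and the law of large numbers give $\mathbb E[f\mid P_n]=\Omega(n)$, contrary to goodness. Thus $I(P\times W)\ge R$.

Next let $V$ satisfy $I(P\times V)<R$, and choose types $T_n$ with input marginal $P_n$ and $\bar T_n\to P\times V$. By (12), $f(T_n)\ge1$ eventually. Hence
$$\Pr(T_n\mid P_n)\le\mathbb E[f\mid P_n]\le2kh(b)=e^{-nE+o(n)},$$
and (11) gives $D(P\times V)\ge E$. By continuity in the rate, $E_{\rm sp}(P,R)\ge E$.

Together with (10), this shows that $E=E_{\rm sp}(R)$. It also shows that the good compositions approach, uniformly, the compact set
$$\mathcal P=\{P:\ I(P\times W)\ge R,\ E_{\rm sp}(P,R)=E\}.$$

*Step 2 (Dominant types).* Define the compact set
$$\mathcal N=\{J=P\times V:\ P\in\mathcal P,\ D(J)+(I(J)-R)^+\le E\}, \tag{13}$$
and let $\delta(T)$ be the distance from $\bar T$ to $\mathcal N$. By Lemma 7 in Appendix A, every $J\in\mathcal N$ has positive entries, satisfies $D(J)=E$, and has the form
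$$V(y|x)=W(y|x)^{\alpha_J}q_J(y),\qquad \tfrac12<\alpha_J\le1. \tag{14}$$

The rows of $W$ are distinct, so the rows of $V$ are distinct too. The left side of (8) equals $1$ at $\theta=0$. By (14), its derivative there is $-D(V(\cdot|x)\|V(\cdot|x'))/\alpha_J<0$.

We can name two inputs and two outputs $1,2$ so that
$$\kappa:=\frac{W(1|1)W(2|2)}{W(2|1)W(1|2)}>1.$$
On $\mathcal N$, the cross-ratio $J_{11}J_{22}/(J_{12}J_{21})$ equals $\kappa^{\alpha_J}$. By compactness, there are constants $r,c,\theta>0$ and $\alpha\in(\frac12,1)$ such that, for large $n$, every $T$ with $\delta(T)\le3r$ has $\bar T$ $(c,\theta)$-informative and satisfies
$$\frac{(T_{12}+1)(T_{21}+1)}{T_{11}T_{22}}\le\kappa^{-\alpha}. \tag{15}$$

*Step 3 (A tail bound for $f$).* We claim that, uniformly over good $P$,
$$\Pr\big(\delta(T)\le2r,\ f(T)>m+g\ \big|\ P\big)=O(b). \tag{16}$$
Define
$$\chi=\min\{1,(3-\delta/r)^+\},\qquad \psi=\min\{1,(f-m)^+/g\},\qquad \varphi=\chi\psi.$$
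If $T'$ arises from $T$ by changing one output letter, then
$$\begin{aligned}(\varphi(T)-\varphi(T'))^+&\le\chi(T)\,(\psi(T)-\psi(T'))^++|\chi(T)-\chi(T')|\,\psi(T)\\ &\le O\!\left(\frac{\sqrt{u(T)}}g\right)+\frac{\psi(T)}{rn}.\end{aligned} \tag{17}$$
The second line uses Lemma 6, which applies whenever $\chi(T)>0$.

Fix a word $\mathbf x$ of composition $P$, and regard $\varphi$ as a function of $Y^n\sim W^n(\cdot|\mathbf x)$. Square (17), sum over the $n|\mathcal Y|$ single-letter changes, and use $\psi^2\le f/g$. In the notation of Appendix B, this gives
$$\mathcal E(\varphi)=O\!\left(\frac{nb}{g^2}+\frac{kh(b)}{ng}\right)=O\big(b\ln(1/b)\big).$$

Markov's inequality gives $\Pr(\varphi=0)\ge\Pr(f\le m\mid P)\ge\zeta/2$. By Lemma 8, the probability $p=\Pr(\varphi=1)$ therefore satisfies
$$p\ln\left(1+\frac\zeta{2p}\right)=O\big(b\ln(1/b)\big).$$
The left side is increasing in $p$. At $p=A'b$, with $A'$ fixed, it equals $(A'+o(1))\,b\ln(1/b)$. Hence $p=O(b)$, which proves (16).

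*Step 4 (A new code).* Draw $M$ codewords independently from the law of $\bar X^n$ conditioned on having a good composition. From now on, all types have a good input marginal. Let $\nu'\le(4/\zeta)\nu$ be the analogue of $\nu$ for this ensemble. Let $\mathbb P$ be the law of the joint type of the transmitted codeword and the output.

For a set $\mathcal B$ of types, let $\|\mathcal B\|$ be the maximum, over output types $Q$, of the $\nu'$-mass of the members of $\mathcal B$ with output marginal $Q$. Take $\mathcal B=\{T:f(T)\le m+g\}$. Lemma 5 and (6) give
$$M\|\mathcal B\|\le(4/\zeta)e^{(\Lambda+1)g}=:e^{\beta},\qquad \beta=O(g). \tag{18}$$

We shrink this mass by shifting $\mathcal B$ toward less noisy types. Let $v$ be the table with $v_{11}=v_{22}=1$, $v_{12}=v_{21}=-1$, and zeros elsewhere. Subtracting $v$ preserves both marginals. The left side of (15) equals $|T|/|T-v|$. So for $\delta(T)\le2r$,
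$$\frac{\nu'(T)}{\nu'(T-v)}\le\kappa^{-\alpha},\qquad \frac{\mathbb P(T)}{\mathbb P(T-v)}=\kappa\,\frac{|T|}{|T-v|}\le\kappa^{1-\alpha}. \tag{19}$$
If $P$ is the input marginal of $T$, then $P\times W$ has cross-ratio exactly $\kappa$, and its entries are bounded below. Hence we also have
$$\ln\frac{\mathbb P(T)}{\mathbb P(T-v)}=O\big(\|\bar T-P\times W\|_\infty+1/n\big). \tag{20}$$

For integers $t\ge0$, put
$$j_t=\left\lceil\frac{\beta}{\alpha\ln\kappa}\right\rceil+\left\lceil\frac t{\alpha\ln\kappa}\right\rceil.$$
Choose $\gamma>0$ so that $j_t\le rn$ for all $t\le\gamma n$ and large $n$. Define
$$\mathcal A_t=\{T:\ \delta(T)\le r,\ T-j_tv\in\mathcal B\}\quad(t\le\gamma n),\qquad \mathcal A_t=\emptyset\quad(t>\gamma n),$$
$$\mathcal C_t=\{T:\ M\nu'(T)\le e^{-t}(n+1)^{-|\mathcal X||\mathcal Y|}\},\qquad \mathcal B_t=\mathcal A_t\cup\mathcal C_t.$$
For $T\in\mathcal A_t$, the path from $T$ to $T-j_tv$ stays within distance $2r$ of $\mathcal N$. Thus (18) and (19) give $M\|\mathcal A_t\|\le e^{-t}$. Type counting gives the same bound for $\mathcal C_t$, so $M\|\mathcal B_t\|\le2e^{-t}$.

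The *score* of a codeword is the largest $t$ for which its joint type with the output lies in $\mathcal B_t$, or $-1$ if there is no such $t$. The decoder selects the highest score, and ties count as errors.

If the transmitted codeword has score $\sigma$, the union bound gives a conditional error probability of at most $4e^{-\sigma}$. Its type lies outside $\mathcal B_{\sigma+1}$. Therefore
$$P_{\rm e}(n,M)\le4e\sum_{t\ge0}\ \sum_{T\notin\mathcal B_t}e^{-t}\,\mathbb P(T). \tag{21}$$

*Step 5 (Evaluating the error).* We split the sum in (21) into two parts.

First consider the terms with $t>\gamma n$ or $\delta(T)>r$. By (11), $T\notin\mathcal C_t$ implies $t\ge n(I(\bar T)-R)-o(n)$. A fixed type therefore contributes at most $e^{-n\Gamma+o(n)}$, where
$$\Gamma=\begin{cases}D(\bar T)+\max\{I(\bar T)-R,\,0\},&\delta(T)>r,\\ D(\bar T)+\max\{I(\bar T)-R,\,\gamma\},&\delta(T)\le r.\end{cases}$$
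Among distributions with input marginal in $\mathcal P$, the first expression exceeds $E$ off $\mathcal N$, by (13). The second exceeds $E$ everywhere, since $D=E$ on $\mathcal N$. Compactness and Step 1 give $\Gamma\ge E+\gamma'$ for a constant $\gamma'>0$ and all large $n$. There are polynomially many types and $b=e^{-nE+o(n)}$, so these terms total $o(b)$.

Now consider the terms with $t\le\gamma n$ and $\delta(T)\le r$. Since $b\le n^{-\eta}$, there is a constant $A''$ such that the types with $nD(\bar T)>A''\ln(1/b)$ have total probability at most $b$. They contribute $O(b)$.

For the remaining types, Pinsker's inequality gives $\|\bar T-P\times W\|_\infty=O(1/g)$. Follow the path from $T$ to $T-j_tv$. Its first $j_0=O(g)$ steps move $\bar T$ by $O(g/n)=O(1/g)$. By (20), together they change the probability by a bounded factor. Applying (19) to the other steps gives
$$\mathbb P(T)=O\big(e^{(1/\alpha-1)t}\big)\,\mathbb P(T-j_tv).$$
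Since $T\notin\mathcal A_t$, the type $T-j_tv$ satisfies $\delta\le2r$ and $f>m+g$. The shift is injective, so (16) bounds the total contribution by
$$O(b)\sum_{t\ge0}e^{-(2-1/\alpha)t}.$$
The series converges because $\alpha>1/2$. Thus $P_{\rm e}(n,M)=O(b)$, which is the desired contradiction. ∎

### D. Proof of Lemma 5

All pairs $(s,\mathbf y)$ of a given joint type $T$ are equally likely, and there are $2^k|\mathcal T_Q|\nu(T)$ of them. By Jensen's inequality, $e^{-f(T)}$ is at most the average of $\pi(s|\mathbf y)$ over these pairs. Summing over the types with output marginal $Q$ gives
$$2^k|\mathcal T_Q|\sum_T\nu(T)e^{-f(T)}\le\sum_{\mathbf y\in\mathcal T_Q}\sum_s\pi(s|\mathbf y)=|\mathcal T_Q|.\qquad∎$$

### E. Proof of Lemma 6

We first bound the distance between the codewords of $S$ and $S'$ in terms of the distance between their labels. Write $\bar T=P\times V$ and $N=|\mathcal X|^2$.

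Fix $s$ and $s'$. For $x\ne x'$, let $d_{xx'}$ count the positions where $\mathbf x_s$ has $x$ and $\mathbf x_{s'}$ has $x'$. Let $L_{xx'}$ be the product of $W(Y_i|x')/W(Y_i|x)$ over those positions.

Given $S=s$ and $T$, the outputs at those positions are sampled without replacement from a population with distribution $V(\cdot|x)$. Hoeffding [17, Theorem 4] showed that the expectation of a convex function of such a sample sum is at most its value under sampling with replacement. By (8),
$$\mathbb E[L_{xx'}^\theta\mid s,T]\le e^{-cd_{xx'}}.$$
We also have
$$\pi(s'|Y^n)\le\min\Big\{1,\prod_{x\ne x'} L_{xx'}\Big\}\le\prod_{x\ne x'} L_{xx'}^{\theta/N}.$$
Hölder's inequality therefore gives
$$\Pr(S'=s'\mid S=s,T)\le\exp\{-c\,d_H(\mathbf x_s,\mathbf x_{s'})/N\}.$$

Take logarithms and average. With the entropies evaluated at the given value of $T$,
$$\frac cN\,\mathbb E[d_H(\mathbf x_S,\mathbf x_{S'})\mid T]\le H(S'\mid S,T)\le H(S\oplus S'\mid T)\le kh(u(T))\le2k\sqrt{u(T)}. \tag{22}$$

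Now suppose that $T'$ replaces one occurrence of $(x,y)$ by $(x,y')$. Choose $(s,\mathbf y)$ uniformly among the pairs of type $T$. Choose a position $i$ uniformly among the $T_{xy}\ge cn$ occurrences of $(x,y)$, and change the output there to obtain $\mathbf y'$. By symmetry, $(s,\mathbf y')$ is uniform among the pairs of type $T'$. Moreover,
$$F(s,\mathbf y')-F(s,\mathbf y)=\ln\sum_{s'}\pi(s'|\mathbf y)\frac{W(y'|x_{s',i})\,W(y|x)}{W(y|x_{s',i})\,W(y'|x)}.$$

The fraction equals $1$ if $x_{s',i}=x$, and it is always at least $\omega^2$. By Jensen's inequality, the right side is at least
$$-2\ln(1/\omega)\sum_{s'}\pi(s'|\mathbf y)\,\mathbf 1\{x_{s',i}\ne x\}.$$
Averaging over $i$, $s$ and $\mathbf y$ yields
$$f(T)-f(T')\le\frac{2\ln(1/\omega)}{cn}\,\mathbb E[d_H(\mathbf x_S,\mathbf x_{S'})\mid T].$$
Substituting (22) proves the lemma. ∎

## V. Conclusion and Future Work

On positive irredundant DMCs above the critical rate, optimizing a code for bit errors gains at most a constant factor over the best block error probability. This holds until the backoff from capacity falls to $\sqrt{nV_{\min}\ln n}$ nats. In the range of Theorem 4, lossy compression followed by block coding is asymptotically optimal.

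The following questions are not settled here.

1. We determine the order of $P_{\rm b}/P_{\rm e}$ at a fixed rate, but not whether the ratio converges. In particular, we do not know whether systematic random codes give the best constant.
2. Below the critical rate, the series in Step 5 diverges. Errors may then be dominated by a few nearest neighbors, and a good labeling might gain more than a constant factor.
3. The proof uses bounded likelihood ratios and the frequent occurrence of every input letter. Channels with zeros, channels with unused inputs, and the Gaussian channel require further arguments.

## Appendix A: The Dominant Joint Distributions

**Lemma 7.** *Let $W$ be positive and irredundant, let $R_{\rm cr}<R\le C$, and let $E=E_{\rm sp}(R)$. Every $J=P\times V$ in the set (13) has positive entries, satisfies $D(J)=E$, and has the form (14).*

*Proof.* If $R=C$, then $P$ achieves capacity and so has full support. Also $E=0$, which forces $V=W$. Thus (14) holds with $\alpha_J=1$.

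Let $R<C$, so that $E>0$. Choose $\rho$ attaining the supremum in $E_{\rm sp}(P,R)$. Then
$$E=E_0(\rho,P)-\rho R\le E_0(\rho)-\rho R\le E.$$
Hence $P$ maximizes $E_0(\rho,\cdot)$. We have $\rho>0$ because $E>0$, and $\rho<1$ by (2). Irredundancy now shows that $P$ has full support. Next,
$$E\ge D(J)+(I(J)-R)^+\ge D(J)+\rho(I(J)-R)\ge E.$$
Equality throughout forces $I(J)=R$ and $D(J)=E$. It also shows that $V$ attains the minimum defining $E_0(\rho,P)$.

Put $\alpha_J=1/(1+\rho)$ and $Z_x(Q)=\sum_yW(y|x)^{\alpha_J}Q(y)^{1-\alpha_J}$. Write $I(P\times V)=\min_QD(V\|Q|P)$ and minimize over $V$ first. This gives
$$E_0(\rho,P)=\min_Q\Big\{-(1+\rho)\sum_xP(x)\ln Z_x(Q)\Big\},\qquad V(y|x)=\frac{W(y|x)^{\alpha_J}Q(y)^{1-\alpha_J}}{Z_x(Q)},$$
where $Q$ in the second formula is the minimizer in the first.

The objective is strictly convex in $Q$ and has infinite inward slope at the boundary. Its minimizer is therefore unique and positive. By the envelope theorem, $E_0(\rho,\cdot)$ is differentiable at $P$, with partial derivatives $-(1+\rho)\ln Z_x(Q)$. At an interior maximum these are all equal. Thus $Z_x(Q)$ does not depend on $x$, which proves (14). ∎

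## Appendix B: A Consequence of the Logarithmic Sobolev Inequality

Let $Y^n$ have independent coordinates, each taking every value in $\mathcal Y$ with probability at least $\omega$. Let $Y^{i\to y}$ denote $Y^n$ with its $i$-th coordinate set to $y$, and define
$$\mathcal E(\varphi)=\sum_{i=1}^n\sum_{y\in\mathcal Y}\mathbb E\Big[\big((\varphi(Y^n)-\varphi(Y^{i\to y}))^+\big)^2\Big].$$
The logarithmic Sobolev inequality for finite product spaces [18, Lemma 3.2 and Theorem A.1] states that
$$\operatorname{Ent}(\varphi^2):=\mathbb E\Big[\varphi^2\ln\frac{\varphi^2}{\mathbb E\varphi^2}\Big]\le c_\omega\sum_i\mathbb E\operatorname{Var}_i(\varphi).$$
Here $c_\omega$ depends only on $\omega$, and $\operatorname{Var}_i$ is the variance in the $i$-th coordinate. The sum on the right is at most $\mathcal E(\varphi)$. The following consequence is a standard measure-capacity bound (cf. [19]).

**Lemma 8.** *If $\Pr(\varphi=1)=p>0$ and $\Pr(\varphi=0)\ge z$, then $p\ln(1+z/p)\le c_\omega\mathcal E(\varphi)$.*

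*Proof.* Let $G=\ln(1+z/p)$ on $\{\varphi=1\}$, $G=-\infty$ on $\{\varphi=0\}$, and $G=0$ elsewhere. Then $\mathbb Ee^G\le1$. The variational formula for entropy gives
$$\operatorname{Ent}(\varphi^2)\ge\mathbb E[\varphi^2G]=p\ln(1+z/p).\qquad∎$$
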